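\documentclass{amsart}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\w}{\wedge}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\nil}[1]{\mathrm{Nil}(#1)}
\newcommand{\spa}[1]{\langle #1\rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\solv}{\mathfrak{r}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\op}{\oplus}
\newcommand{\ve}{\varepsilon}

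\begin{document}

\title{Half-flat structures on decomposable Lie groups via closed two-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freibert and Schulte-Hengesbach completed the classification of the decomposable six-dimensional Lie groups with a left-invariant half-flat $\SU(3)$-structure. Their proof runs a computer algebra test through refined lists of the four- and five-dimensional Lie algebras. We prove both of their classification theorems by hand, without these refined lists and without the earlier results on nilpotent groups and on products of three-dimensional groups. The main step replaces the half-flat equations on $\g\op\bR$ by conditions on a single closed two-form on $\g$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
A reduction of the frame bundle of a six-manifold to $\SU(3)$ is determined by its fundamental two-form $\omega$ and the real part $\rho$ of its complex volume form. It is half-flat when
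\[ d\rho=0,\qquad d(\omega\w\omega)=0. \]
These are the structures from which Hitchin's flow \cite{Hi} produces metrics with holonomy in $\G_2$. For left-invariant forms on a Lie group, the equations involve only the Lie algebra. We call a six-dimensional real Lie algebra \emph{half-flat} if it carries a solution.

Conti \cite{C} found the half-flat nilpotent Lie algebras, and Schulte-Hengesbach \cite{SH} the half-flat sums of two three-dimensional Lie algebras. The other decomposable Lie algebras were settled by Freibert and Schulte-Hengesbach \cite{FS1}, who went on to indecomposable ones in \cite{FS2}. In \cite{FS1}, the indecomposable Lie algebras of dimension four and five are split according to their cohomology into more than a hundred classes. Each class then receives either an explicit example or a Maple verification of an obstruction on the general closed three-form and four-form. Further cases are quoted from \cite{C} and \cite{SH}.

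This article gives a short proof of the two theorems of \cite{FS1}, which we now state. The names of the Lie algebras are those of \cite{PSWZ} and are explained in the appendix. We write $\nil\g$ for the nilradical and $\mathrm h^2(\g)$ for $\dim H^2(\g)$.

\begin{theorem}
\label{4d_theorem}
For a Lie algebra $\g$ of dimension four, the following hold.
\begin{enumerate}[(a)]
\item $\g\op\bR^2$ is half-flat exactly when $\g=\uf\op\bR$ with $\uf$ unimodular.
\item $\g\op\solv_2$ is half-flat exactly when
\begin{enumerate}[(i)]
\item $\g$ is unimodular and different from $\bR^4$, $\h_3\op\bR$ and $A_{4,5}^{-1/2,-1/2}$, or
\item $\g$ is one of $A_{4,9}^{-1/2}$, $A_{4,12}$, $\solv_2\op\solv_2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{5d_theorem}
For an indecomposable Lie algebra $\g$ of dimension five, the following hold.
\begin{enumerate}[(a)]
\item For unimodular $\g$, the sum $\g\op\bR$ is half-flat exactly when
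\begin{enumerate}[(i)]
\item $\g$ is nilpotent and different from $A_{5,3}$, or
\item $\dim\nil\g=4$, $\mathrm h^2(\g)\geq2$ and $\g\neq A_{5,9}^{-1,-1}$, or
\item $\nil\g\in\{\bR^3,\bR^2\}$.
\end{enumerate}
\item For non-unimodular $\g$, the sum $\g\op\bR$ is half-flat exactly when
\begin{enumerate}[(i)]
\item $\nil\g=\h_3$, or
\item $\g$ is one of $A_{5,19}^{-1,3}$, $A_{5,19}^{2,-3}$, $A_{5,30}^0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The idea is to contract $\rho$ with a generator of the summand $\bR$. This gives a closed two-form $\tau$ of rank four on the five-dimensional summand. If that summand is unimodular, the product of $\tau$ with a non-zero \emph{decomposable} exact two-form never vanishes (Proposition \ref{necessary}). Conversely, a half-flat structure exists as soon as some closed $\tau$ of rank four has non-zero product with \emph{every} non-zero exact two-form (Proposition \ref{sufficient}). The necessary condition extends to the non-unimodular case. It is evaluated once for each nilradical, and the exceptional Lie algebras arise as solutions of linear equations between eigenvalues. For the sums with $\solv_2$, there are two short non-existence arguments and one construction. Apart from basic Lie theory, we quote only the coarse classification facts stated in section \ref{lowdim}.

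Several ingredients have precedents. Lemma \ref{linear}(i) is the observation behind the obstructions of \cite{C} and \cite{SH}, and the pairing of exact with closed forms is also used in \cite{C}. What makes the lemma stronger here is that the decomposable form may depend on the unknown structure. The description of $\SU(3)$-structures by five-dimensional data in section \ref{sumR} comes from the theory of hypo structures and circle bundles \cite{CS}, \cite{CT}. Related obstructions for hypo structures are developed in \cite{CFS}. Ideals of codimension one are the main tool in Freibert's work \cite{F1}, \cite{F2} on cocalibrated $\G_2$-structures. The symplectic condition in Proposition \ref{51obst}(i) appears in \cite{F1}, and many of the non-existence statements in Theorem \ref{4d_theorem} can also be deduced from the classification in \cite{F2}. None of these results is assumed below.

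Section \ref{sec:obst} contains the non-existence results. Section \ref{sec:constr} contains the constructions and ends with the proofs of the two theorems.

\section{Preliminaries}
\label{prelim}

\subsection{Adapted bases in dimension six}
An \emph{$\SU(3)$-structure} on a six-dimensional vector space $V$ is a pair $(\omega,\rho)$ which, in some basis $f^1,\dots,f^6$ of $V^*$, is given by
\begin{equation}
\label{normal}
\omega=f^{12}+f^{34}+f^{56},\qquad \rho=f^{135}-f^{146}-f^{236}-f^{245}.
\end{equation}
Here $f^{ij}=f^i\w f^j$, and so on. Such a basis is called \emph{adapted}, and $\SU(3)$ acts on the adapted bases. We put
\[ \sigma=\tfrac12\omega^2=f^{1234}+f^{1256}+f^{3456}. \]
On a Lie algebra, the structure is half-flat if $d\rho=d\sigma=0$. Every basis defines an $\SU(3)$-structure by \eqref{normal}. All our examples are given in this way, so compatibility and positivity never have to be checked.

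\subsection{Closed forms on Lie algebras}
\label{closedforms}
We use the convention $da(X,Y)=-a([X,Y])$ and describe a Lie algebra by the tuple $(d\e^1,\dots,d\e^n)$. The space of closed $k$-forms is $Z^k$. The \emph{trace form} $\chi\in\g^*$ is defined by $\chi(X)=\tr\ad_X$, and $\g$ is unimodular when $\chi=0$. Cartan's formula, applied to a volume form, gives
\begin{equation}
\label{top}
d\phi=-\chi\w\phi\qquad\text{for all }\phi\in\Lambda^{n-1}\g^*,\quad n=\dim\g.
\end{equation}

Whenever $\g$ has a nilpotent ideal $\n$ of codimension one, we use the following notation. Choose $X\notin\n$, and let $\alpha$ be the one-form with kernel $\n$ and $\alpha(X)=1$. Forms on $\n$ are identified with forms on $\g$ annihilated by $X$, and $\phi_0$ denotes the restriction of a form $\phi$ to $\n$. Let $D$ be the transpose of $\ad_X|_\n$, and let $T$ be its trace. We extend $D$ to a derivation of $\Lambda^*\n^*$, which commutes with the differential $d_\n$ of $\n$. Then
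\[ \chi=T\alpha,\qquad d\alpha=0,\qquad d\phi=d_\n\phi-\alpha\w D\phi\quad\text{for }\phi\in\Lambda^*\n^*. \]
Thus a closed form $\phi$ on $\g$ satisfies $d_\n\phi_0=0$ and $D[\phi_0]=0$ in $H^*(\n)$. The long exact sequence of the restriction map yields
\begin{equation}
\label{h2}
\mathrm h^2(\g)=\dim\ker D|_{H^2(\n)}+\dim\ker D|_{H^1(\n)}.
\end{equation}
We are free to rescale $D$. If $\n$ is the nilradical, $D$ is not nilpotent. For abelian $\n=\bR^4$, we call $D$ \emph{symplectic} if it annihilates a non-degenerate two-form on $\n$.

\subsection{Lie algebras of dimension four and five}
\label{lowdim}
We take the following facts from Mubarakzyanov's classification \cite{Mu4d}, \cite{Mu5d}; see also \cite{PSWZ}.
\begin{enumerate}
\item[(M4)] A four-dimensional Lie algebra has an abelian ideal of codimension one, or has nilradical $\h_3$, or is one of $\solv_2\op\solv_2$, $A_{4,12}$, $\mathfrak{su}(2)\op\bR$, $\mathfrak{sl}(2,\bR)\op\bR$. The unimodular ones with nilradical $\h_3$ are $A_{4,8}$ and $A_{4,10}$.
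\item[(M5)] An indecomposable five-dimensional Lie algebra is one of the nilpotent algebras $A_{5,1},\dots,A_{5,6}$, or has nilradical $\bR^4$, $\h_3\op\bR$, $A_{4,1}$, $\bR^3$, $\h_3$ or $\bR^2$. The nilradical $\h_3$ occurs only for the non-unimodular algebras $A_{5,36}$ and $A_{5,37}$, and $\bR^2$ only for the unimodular algebra $A_{5,40}$.
\end{enumerate}
The next two lemmas take the place of the lists.

\begin{lemma}
\label{eigen}
Let $\n$ be an ideal of codimension one in $\g$.
\begin{enumerate}[(i)]
\item Let $\n=\h_3\op\bR=(\e^{23},0,0,0)$. Then $D$ preserves $P=\spa{\e^2,\e^3}$ and $Z^1(\n)=\spa{\e^2,\e^3,\e^4}$. Denote its eigenvalues on $P$ by $x,y\in\bC$ and its eigenvalue on $Z^1(\n)/P$ by $z$. Then $D$ acts on $\n^*/Z^1(\n)$ by $x+y$, and
\[ T=2x+2y+z,\qquad H^2(\n)\cong P\otimes(\n^*/P)\quad\text{as $D$-modules}. \]
If $D$ is diagonalizable over $\bR$, then $\g=((x+y)\e^{15}+\e^{23},x\e^{25},y\e^{35},z\e^{45},0)$. The same statements hold for $\n=\h_3$ after deleting $\e^4$ and $z$.
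\item Let $\n=A_{4,1}=(\e^{24},\e^{34},0,0)$. Then $D$ is triangular in the basis $\e^4,\e^3,\e^2,\e^1$, with diagonal entries of the form $x$, $y$, $x+y$, $2x+y$. Hence $T=4x+3y$. The classes $[\e^{14}]$ and $[\e^{23}]$ form a basis of $H^2(\n)$ and are eigenvectors with eigenvalues $3x+y$ and $x+2y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use throughout that $D$ commutes with $d_\n$. In (i), the exact two-forms are $\Lambda^2P$ and the closed ones are $P\w\n^*$. This gives the invariance of $P$ and the description of $H^2(\n)$. The eigenvalue $x+y$ comes from $d_\n\e^1=\e^{23}$. If $D$ is diagonalizable, the $\e^i$ can be chosen as eigenvectors, and we put $\e^5=\alpha$.

In (ii), $D$ preserves the line $\spa{\e^4}$ of common factors of the exact two-forms, the plane $Z^1(\n)=\spa{\e^3,\e^4}$, and $d_\n^{-1}\spa{\e^{34}}=\spa{\e^2,\e^3,\e^4}$. The structure equations determine the diagonal. The last claim follows since $Z^2(\n)$ is spanned by $\e^{14}$, $\e^{23}$ and the exact forms $\e^{24}$, $\e^{34}$.
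\end{proof}

\begin{lemma}
\label{weights}
Let $\dim\g=5$ and $\n=\nil\g=\bR^3$, and let $\mu_1,\mu_2,\mu_3\in\g^*\otimes\bC$ be the weights of $\g$ on $\n$. They are closed, they span the complexified annihilator of $\n$, and their sum is $\chi$. If they are distinct and non-zero, this annihilator has a complement with a basis $\zeta_1,\zeta_2,\zeta_3$ which is permuted by conjugation and satisfies $d\zeta_i=\zeta_i\w\mu_i$.
\end{lemma}
\begin{proof}
Since $\g$ is solvable, $\n$ contains $[\g,\g]$ and consists of all ad-nilpotent elements. This gives the first assertions. For the last one, choose $X\in\g$ on which the weights have distinct non-zero values. The subalgebra $\ker\ad_X$ is complementary to $\n$, hence abelian. Take the $\zeta_i$ to vanish on it and to be dual to a conjugation-invariant basis of weight vectors.
\end{proof}

The cohomological condition in Theorem \ref{5d_theorem} has the following meaning.

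\begin{lemma}
\label{betti}
Let $\g$ be unimodular of dimension five with four-dimensional nilradical $\n$. Then $\g$ satisfies $\mathrm h^2(\g)\geq2$ and $\g\neq A_{5,9}^{-1,-1}$ if and only if either $\n=\bR^4$ and $D$ is symplectic, or $\g=A_{5,19}^{-1,2}$.
\end{lemma}
\begin{proof}
We apply \eqref{h2}, knowing that $T=0$ and that $D$ is not nilpotent. For $\n=A_{4,1}$, none of $x$, $y$, $3x+y$, $x+2y$ vanishes, so $\mathrm h^2(\g)=0$. For $\n=\h_3\op\bR$, at most one of the eigenvalues $x,y,z$ on $H^1(\n)$ vanishes, and those on $H^2(\n)$ are $\pm(2x+y)$, $\pm(x+2y)$. So $\mathrm h^2(\g)\geq2$ forces $(x,y,z)=(1,-2,2)$, up to scale and the order of $x,y$. Then $D$ is diagonalizable, $\g=A_{5,19}^{-1,2}$ and $\mathrm h^2(\g)=2$.

Let $\n=\bR^4$, and let $K$ be the kernel of $D$ on $\Lambda^2\n^*$. On this six-dimensional space $D$ is skew for the wedge product, so $\dim K$ is even. Since $K$ contains $\Lambda^2\ker D|_{\n^*}$, we have $\mathrm h^2(\g)\geq2$ if and only if $\dim K\geq2$. This holds when $D$ is symplectic. In that case $D$ is also conjugate to $-D$, which excludes $A_{5,9}^{-1,-1}$.

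Suppose finally that $\dim K\geq2$ and that all elements of $K$ are degenerate. Two independent elements then have a common factor, so they can be written as $a\w b_1$ and $a\w b_2$. Both planes $\spa{a,b_i}$ are invariant with trace zero. Hence $Da=xa$, and the eigenvalues of $D$ are $x,-x,-x,x$ with $x\neq0$. Each plane contains an eigenvector for $-x$. As $\mathrm{diag}(x,-x,-x,x)$ is symplectic, $D$ has a Jordan block of size two for $x$. Thus $\g=A_{5,9}^{-1,-1}$.
\end{proof}

\section{Obstruction theory for half-flat $\SU(3)$-structures}
\label{sec:obst}
All obstructions come from the following linear algebra. Part (i) is implicit in the proof of Conti's obstruction theorem \cite{C}.

\begin{lemma}
\label{linear}
Let $(\omega,\rho)$ be an $\SU(3)$-structure on $V$.
\begin{enumerate}[(i)]
\item A decomposable two-form $\kappa$ with $\kappa\w\rho=0$ and $\kappa\w\sigma=0$ is zero.
\item For $0\neq Y\in V$, the form $\tau=Y\hook\rho$ satisfies $\tau^2\neq0$. If $W\notin\bR Y$ and $W\hook\tau=0$, then $\tau'=W\hook Y\hook\sigma$ satisfies $\tau\w\tau'=0$, and $(\tau')^2$ is a positive multiple of $\tau^2$.
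\end{enumerate}
\end{lemma}
\begin{proof}
The group $\SU(3)$ is transitive on $S^5$, and the stabilizer $\SU(2)$ is transitive on $S^3$. In (i), we may therefore assume $\kappa=rf^{12}+sf^{13}$. Then $\kappa\w\sigma=rf^{123456}$, and for $r=0$ we get $\kappa\w\rho=sf^{12345}$. In (ii), we may assume $Y=f_1$ after rescaling. Then $\tau=f^{35}-f^{46}$, so $W=rf_1+sf_2$ with $s\neq0$, and $\tau'=s(f^{34}+f^{56})$.
\end{proof}

\begin{proposition}
\label{necessary}
Let $\dim\g=5$ and let $\g\op\bR$ be half-flat. Then there is $\tau\in Z^2(\g)$ with $\tau^2\neq0$ such that $\kappa\w\tau\neq0$ for every non-zero decomposable two-form of the shape $\kappa=da+\chi\w a$, $a\in\g^*$.
\end{proposition}
\begin{proof}
Let $\e^6$ span $\bR^*$. Write $\rho=\e^6\w\tau+\gamma$ and $\sigma=\e^6\w\beta+\delta$, where $\tau,\gamma,\beta,\delta$ are closed forms on $\g$. Lemma \ref{linear}(ii) gives $\tau^2\neq0$. For $\phi\in Z^3(\g)$, formula \eqref{top} shows that
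\[ \kappa\w\phi=d(a\w\phi)+\chi\w a\w\phi=0. \]
Also $\kappa\w\delta=0$ for reasons of degree. Hence $\kappa\w\sigma=0$ and $\kappa\w\rho=\e^6\w\kappa\w\tau$, and Lemma \ref{linear}(i) applies.
\end{proof}

\begin{proposition}
\label{51obst}
Let $\g$ be any five-dimensional Lie algebra such that $\g\op\bR$ is half-flat.
\begin{enumerate}[(i)]
\item If $\g$ has an ideal $\n=\bR^4$, then $D$ is symplectic. In particular, $\g$ is unimodular.
\item If $\nil\g=\h_3\op\bR$, then $\g$ is $A_{5,19}^{2,-3}$, $A_{5,19}^{-1,3}$ or $A_{5,19}^{-1,2}$.
\item If $\nil\g=A_{4,1}$, then $\g=A_{5,30}^0$.
\item If $\nil\g=\bR^3$ and $\chi\neq0$, then $\g$ is decomposable and has trivial center.
\item $\g\neq A_{5,3}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\tau$ from Proposition \ref{necessary}. In (i)--(iii), let $\n$ be the given ideal of codimension one. We have $D[\tau_0]=0$, and $\tau_0\neq0$ because $\tau^2\neq0$. For $a\in Z^1(\n)$, the form $da+\chi\w a=-\alpha\w(D-T)a$ is decomposable. Therefore
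\begin{equation}
\label{star}
b\w\tau_0\neq0\qquad\text{for all non-zero }b\in I:=(D-T)Z^1(\n).
\end{equation}
In particular, $D=T$ on every invariant subspace of $Z^1(\n)$ which consists of factors of $\tau_0$.

(i) Here $D\tau_0=0$, so we may assume that $\tau_0$ is degenerate. Its factors form an invariant plane $P$ on which $D$ has trace zero. Since $D|_P=T$, we get $T=0$ and $D|_P=0$. By \eqref{star}, $P$ has a complement $P'$ containing $I=D\n^*$. Then $P'$ is invariant with trace zero. Adding a generator of $\Lambda^2P'$ to $\tau_0$ gives a non-degenerate form annihilated by $D$.

(ii) We use Lemma \ref{eigen}(i) and distinguish by the rank of the invariant tensor $[\tau_0]\in P\otimes(\n^*/P)$.

If the rank is zero, $\tau_0$ spans $\Lambda^2P$. So $D|_P=T$, and $(x,y,z)=(x,x,-3x)$.

If the rank is one, $\tau_0=b\w c$ with $b\in P$ and $c\notin P$. By invariance, we may assume $Db=xb$ and $Dc\equiv-xc$ modulo $P$. Then $x=T$. Suppose that $c\in Z^1(\n)$. Then $z=-x$, $y=0$ and $x\neq0$, so $D-T$ has the eigenvalues $0,-x,-2x$ on $Z^1(\n)$. The two planes $I$ and $\spa{b,c}$ in this three-dimensional space intersect non-trivially, contrary to \eqref{star}. Thus $c\notin Z^1(\n)$, which gives $x+y=-x$ and $(x,y,z)=(x,-2x,3x)$.

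If the rank is two, the eigenvalues $x+y$, $z$ on $\n^*/P$ are the negatives of those on $P$. Up to the order of $x,y$, this means $(x,y,z)=(x,-2x,2x)$.

In each case $x$ is real and non-zero, and we scale it to one. The only repeated eigenvalue occurs in the first case, where $D|_P$ is scalar. So $D$ is diagonalizable, and Lemma \ref{eigen}(i) gives the three Lie algebras.

(iii) By Lemma \ref{eigen}(ii), $\tau_0=k\e^{23}+b\w\e^4$ with $k\in\bR$ and $b\in\n^*$. Suppose that $k\neq0$. Then $x=-2y\neq0$ and $T=3x+y=-5y$. Hence $I=\spa{\e^3,\e^4}$, and $\tau_0$ has no $\e^{14}$-term. Multiplication by $\tau_0$ then maps the plane $I$ into the line $\spa{\e^{234}}$, contrary to \eqref{star}.

So $\e^4$ is a factor of $\tau_0$. This gives $x=T$, and we may take $(x,y)=(1,-1)$. Replace $\e^1,\e^2,\e^3$ by their components in the generalized eigenspaces for $1,0,-1$, respectively. This preserves the structure equations of $\n$. With $\e^5=\alpha$, we obtain
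\[ \g=(\e^{24}+\e^{15}+t\e^{45},\ \e^{34},\ -\e^{35},\ \e^{45},\ 0) \]
for some $t\in\bR$. Taking $\e^2-t\e^5$ as the second basis element gives $A_{5,30}^0$.

(iv) Let $\n=\nil\g$, and extend $\chi$ to a basis $\chi,a$ of the annihilator of $\n$. Since $da=0$, we have $\chi\w a\w\tau\neq0$, that is, $\tau|_\n\neq0$. As $\tau$ is closed and $\n$ is abelian, $\tau|_\n$ is $\g$-invariant. So two weights add up to zero, say $\mu_1+\mu_2=0$. By Lemma \ref{weights}, $\mu_3=\chi$ is real and independent of $\mu_1$. The weights are therefore distinct and non-zero, and the center is trivial. The conjugation-invariant subspaces $\spa{\zeta_1,\zeta_2,\mu_1}$ and $\spa{\zeta_3,\mu_3}$ define a decomposition of $\g$ into two ideals.

(v) On $A_{5,3}$, take $\kappa=d\e^3=\e^{45}$. The forms $\e^{145}=-d\e^{13}$, $\e^{245}=-d\e^{23}$ and $\e^{345}=d\e^{25}$ are exact. So $b\w\kappa\w\tau$ is exact for every one-form $b$, and it vanishes by \eqref{top}. Hence $\kappa\w\tau=0$, a contradiction.
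\end{proof}

We turn to $\g\op\solv_2$ with $\dim\g=4$. Let $\e^5,\e^6$ be a basis of $\solv_2^*$ with $d\e^5=0$ and $d\e^6=\e^{56}$. For every form $C$ on $\g$,
\begin{equation}
\label{de6}
d(\e^6\w C)=-\e^6\w(\e^5\w C+dC).
\end{equation}
Subtracting such a form removes the $\e^{56}$-terms of a closed form, and a closed form without $\e^{56}$-terms does not involve $\e^6$ at all. A half-flat structure can thus be written as
\begin{equation}
\label{shape}
\rho=A+\e^5\w B+d(\e^6\w c),\qquad \sigma=A'+\e^5\w B'+d(\e^6\w C),
\end{equation}
where $c\in\g^*$, $C\in\Lambda^2\g^*$, and $A,B,A',B'$ are closed forms on $\g$.

\begin{proposition}
\label{42obst}
Let $\dim\g=4$ and let $\g\op\solv_2$ be half-flat.
\begin{enumerate}[(i)]
\item If $\g$ is not unimodular, it is $A_{4,9}^{-1/2}$, $A_{4,12}$ or $\solv_2\op\solv_2$.
\item $\g$ is none of $\bR^4$, $\h_3\op\bR$, $A_{4,5}^{-1/2,-1/2}$.
\end{enumerate}
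\end{proposition}
\begin{proof}
(i) By (M4), we may assume that $\g$ has an ideal $\n=\bR^3$ or $\n=\h_3$. Since $T\neq0$, formula \eqref{top} shows that the closed three-forms $A$, $B'$, $dC$ are divisible by $\alpha$. For $\kappa=\alpha\w(r\e^5+s\e^6)$, we get from \eqref{shape}
\[ \kappa\w\sigma=0,\qquad \kappa\w\rho=-\alpha\w\e^{56}\w(r\,dc+sB). \]
By Lemma \ref{linear}(i), the restrictions $d_\n c_0$ and $B_0$ are linearly independent. Hence $\n=\h_3$, and $[B_0]$ is a non-zero element of $H^2(\n)$ annihilated by $D$. By Lemma \ref{eigen}(i), the eigenvalues on $H^2(\n)$ are $2x+y$ and $x+2y$. So we may take $(x,y)=(1,-\frac12)$. Then $D$ is diagonalizable and $\g=A_{4,9}^{-1/2}$.

(ii) Each of these algebras has an ideal $\n=\bR^3$ on which $\ad_X$ has eigenvalues $x,x,-2x$, with an eigenspace of dimension at least two for $x$. Choose $W\neq0$ in this eigenspace with $c(W)=0$, and put $u=W\hook C$. The annihilator $P\subset\n^*$ of $W$ is an invariant plane with eigenvalues $x,-2x$, and it contains $c_0$ and $u_0$. For $Y=\e_6$, the two-forms of Lemma \ref{linear}(ii) are
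\[ -\tau\equiv\e^5\w c_0-\alpha\w Dc_0,\qquad \tau'\equiv\e^5\w u_0-\alpha\w(D+x)u_0 \]
modulo $\e^5\w\alpha$, a term which does not affect their products. In particular $W\hook\tau=0$. The lemma says that $u_0\w Du_0$ is a positive multiple of $c_0\w Dc_0\neq0$, and that
\[ c_0\w(D+x)u_0+u_0\w Dc_0=0. \]
These conditions fail if $u_0$ is a multiple of $c_0$, so $c_0,u_0$ is a basis of $P$. For the matrix $(m_{ij})$ of $D|_P$ in this basis, they read $m_{12}m_{21}<0$ and $m_{11}-m_{22}=x$. The discriminant of $D|_P$ therefore satisfies
\[ 9x^2=(m_{11}-m_{22})^2+4m_{12}m_{21}<x^2, \]
which is absurd.
\end{proof}

\section{Construction of half-flat $\SU(3)$-structures}
\label{sec:constr}

\subsection{Direct sums with $\bR$}
\label{sumR}
Let $\dim\g=5$. For a basis $f^1,\dots,f^5$ of $\g^*$ and $a\in\g^*$, put
\begin{gather*}
\omega_1=f^{12}+f^{34},\qquad \omega_2=f^{13}-f^{24},\qquad \omega_3=f^{14}+f^{23},\\
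\beta=\omega_1\w f^5,\qquad \gamma=\omega_2\w f^5-\omega_3\w a.
\end{gather*}
The adapted basis $f^1,\dots,f^5,\e^6+a$ gives
\[ \rho=\gamma-\omega_3\w\e^6,\qquad \sigma=\tfrac12\omega_3^2+\beta\w a+\beta\w\e^6. \]
By \eqref{top}, this structure on $\g\op\bR$ is half-flat provided that
\begin{equation}
\label{reduced}
d\omega_3=0,\qquad d\beta=0,\qquad d\gamma=0,\qquad \chi\w\beta\w a=0.
\end{equation}

\begin{proposition}
\label{sufficient}
Let $\g$ be unimodular of dimension five. Suppose that some $\tau\in Z^2(\g)$ with $\tau^2\neq0$ satisfies $\kappa\w\tau\neq0$ for all exact two-forms $\kappa\neq0$. Then $\g\op\bR$ is half-flat.
\end{proposition}
\begin{proof}
Consider the perfect pairing $\Lambda^2\g^*\times\Lambda^3\g^*\to\Lambda^5\g^*$. By \eqref{top}, $db\w\phi=b\w d\phi$ for all one-forms $b$ and three-forms $\phi$. So the annihilator of $Z^3(\g)$ is the space of exact two-forms. The annihilator of $\tau\w\g^*$ is $\{\kappa:\kappa\w\tau=0\}$. By hypothesis these annihilators meet trivially, whence
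\begin{equation}
\label{span}
\Lambda^3\g^*=Z^3(\g)+\tau\w\g^*.
\end{equation}

Choose a basis with $\omega_3=\tau$, and let $U=\spa{f^1,\dots,f^4}$. By \eqref{span}, there are $a_1,a_2\in\g^*$ such that $\omega_i\w f^5-\tau\w a_i$ is closed for $i=1,2$. A rotation of the pair $(f^2,f^3)$ fixes $\omega_3$ and rotates $(\omega_1,\omega_2)$. Rotating $(a_1,a_2)$ along with it, we can arrange that $a_1\in U$. Since $\omega_1\w U=\Lambda^3U$, we then have $\tau\w a_1=\omega_1\w b$ for some $b\in U$. After replacing $f^5$ by $f^5-b$, the form $\beta$ is closed. Using \eqref{span} once more, choose $a$ such that $\gamma$ is closed. As $\chi=0$, all of \eqref{reduced} holds.
\end{proof}

\begin{proposition}
\label{51exist}
The sum $\g\op\bR$ is half-flat for the following five-dimensional Lie algebras $\g$:
\begin{enumerate}[(i)]
\item $\uf\op\bR^2$ with $\uf$ unimodular;
\item those with an ideal $\n=\bR^4$ and symplectic $D$;
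\item the unimodular ones with nilradical $\bR^3$;
\item $A_{5,1}$, $A_{5,2}$, $A_{5,4}$, $A_{5,5}$, $A_{5,6}$, $A_{5,19}^{-1,2}$ and $A_{5,40}$;
\item $A_{5,19}^{2,-3}$, $A_{5,19}^{-1,3}$, $A_{5,30}^0$, $A_{5,36}$ and $A_{5,37}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (i)--(iv), $\g$ is unimodular, and we exhibit a form $\tau$ as in Proposition \ref{sufficient}.

(i) Take $\tau=\e^{12}+\e^{45}$, where $\uf^*=\spa{\e^1,\e^2,\e^3}$ and $(\bR^2)^*=\spa{\e^4,\e^5}$. It is closed by \eqref{top} for $\uf$. An exact two-form $\kappa$ lies in $\Lambda^2\uf^*$, so $\kappa\w\tau=\kappa\w\e^{45}$.

(ii) Take a non-degenerate $\tau\in\Lambda^2\n^*$ with $D\tau=0$. The exact two-forms lie in $\alpha\w\n^*$, where multiplication by $\tau$ is injective.

(iii) The weights of Lemma \ref{weights} span a plane and have sum zero, so any two of them are independent. Take the real form $\tau=d(\zeta_1+\zeta_2+\zeta_3)$. Every exact two-form can be written as $\kappa=\sum t_i\,d\zeta_i$, and
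\[ \kappa\w\tau=\sum_{i<j}(t_i+t_j)\,\zeta_i\w\mu_i\w\zeta_j\w\mu_j \]
vanishes only if all $t_i$ do. In particular $\tau^2\neq0$.

(iv) Table \ref{table_tau} gives $\tau$ and its products with a basis of the exact two-forms. In each row, the products are linearly independent.

(v) Table \ref{table_51} gives solutions of \eqref{reduced}. The last equation needs attention only in the last row, where $\chi=4\e^4$ and $\beta\w\e^2=(2\e^{345}+3\ve\e^{134})\w\e^2$ is divisible by $\e^4$.
\end{proof}

\subsection{Direct sums with $\solv_2$}
Let $\dim\g=4$. Suppose that a basis $c,u,v,w$ of $\g^*$, a form $\lambda\in\spa{c,w}$ and a number $t$ satisfy
\begin{equation}
\label{ansatz}
\begin{gathered}
dc=\lambda\w c-u\w v,\qquad d(w\w u)=\lambda\w w\w u-w\w c\w v,\\
\chi\w(w-c)=0,\qquad dB=0,\quad\text{where }B=(w+c)\w v+t\,c\w u.
\end{gathered}
\end{equation}
Take the adapted basis $(\e^6+v+tu,\ w,\ \e^5+\lambda,\ u,\ c,\ v)$. The first line of \eqref{ansatz} says that
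\[ f^{35}-f^{46}=\e^5\w c+dc,\qquad f^{234}+f^{256}=-\e^5\w w\w u-d(w\w u). \]
These are the coefficients of $f^1$ in $\rho$ and $\sigma$. With \eqref{de6}, we obtain
\begin{align*}
\rho&=-d(\e^6\w c)+\e^5\w B+(\lambda\w B+w\w c\w u),\\
\sigma&\equiv d(\e^6\w w\w u)+\e^5\w(w-c)\w u\w v \pmod{\Lambda^4\g^*}.
\end{align*}
The three-form $\lambda\w B+w\w c\w u$ is divisible by $w\w c$, hence by $w-c$. By \eqref{top}, every three-form on $\g$ divisible by $w-c$ is closed. Thus \eqref{ansatz} implies that $\g\op\solv_2$ is half-flat.

\begin{proposition}
\label{42exist}
The sum $\g\op\solv_2$ is half-flat for every $\g$ listed in Theorem \ref{4d_theorem}(b).
\end{proposition}
\begin{proof}
Table \ref{table_42} solves \eqref{ansatz} for $A_{4,9}^{-1/2}$ and for the Lie algebras
\begin{align*}
\mathfrak a_\ve&=(\e^{13}+\ve\e^{24},\ \e^{14}+\e^{23},\ 0,\ 0), && \ve=\pm1,\\
\kf_{r,s,\ve}&=(\e^{24},\ \e^{34},\ r\e^{14}+s\e^{24},\ \ve\e^{23}), && r,s,\ve\in\bR,\quad r\ve=0.
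\end{align*}
It remains to see that these cover the list. On $\mathfrak a_1$ we have $d(\e^1\pm\e^2)=(\e^1\pm\e^2)\w(\e^3\pm\e^4)$, so $\mathfrak a_1=\solv_2\op\solv_2$. Changing the sign of $\e^4$ turns $\mathfrak a_{-1}$ into $A_{4,12}$.

Let $\g$ be unimodular with an ideal $\n=\bR^3$. If $D$ has a cyclic vector $\e^1$, the basis $\e^1,D\e^1,D^2\e^1,\alpha$ shows that $\g=\kf_{r,s,0}$. Otherwise $D$ has a real eigenvalue $x$ with an eigenspace of dimension at least two. Then $\g=A_{4,5}^{-1/2,-1/2}$ if $x\neq0$, and $\g$ is $\bR^4$ or $\h_3\op\bR$ if $x=0$.

By (M4), four unimodular algebras are left. The basis $(\e^1,\e^2,\e^4,-\e^3)$ identifies $\kf_{0,0,1}$ with $A_{4,10}$, and $(2\e^1,\e^2+\e^4,\e^4-\e^2,-\e^3)$ identifies $\kf_{0,0,-1}$ with $A_{4,8}$. On $\kf_{0,-1,\ve}$, the form $\e^1+\e^3$ is closed and $(d\e^2,d\e^3,d\e^4)=(\e^{34},\e^{42},\ve\e^{23})$. This is $\mathfrak{su}(2)\op\bR$ for $\ve=1$ and $\mathfrak{sl}(2,\bR)\op\bR$ for $\ve=-1$.
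\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{4d_theorem}]
Part (b) consists of Propositions \ref{42obst} and \ref{42exist}. The existence statement in (a) is Proposition \ref{51exist}(i).

Conversely, let $\g\op\bR^2$ be half-flat. We go through (M4) and apply Proposition \ref{51obst} to $\g'=\g\op\bR Z$, which has non-trivial center. The algebras in part (ii) of that proposition have trivial center, so $\nil\g\neq\h_3$. Part (iv) excludes $\solv_2\op\solv_2$ and $A_{4,12}$, for which $\g'$ is non-unimodular with nilradical $\bR^3$. The two non-solvable algebras have the asserted form.

There remains the case of an ideal $\bR^3\subset\g$. By part (i), $\g$ is unimodular, and the restriction $F$ of $\ad_X$ to $\bR^3\op\bR Z$ is skew for a symplectic form $\tau$. So the image $[\g,\g]$ of $F$ is the $\tau$-orthogonal space of $\ker F$. As $Z\notin[\g,\g]$, there is $Z'\in\ker F$ with $\tau(Z,Z')\neq0$. Since $Z\in\ker F$, we may take $Z'\in\bR^3$, and we have $Z'\notin[\g,\g]$. Thus $Z'$ is a central element of $\g$ outside $[\g,\g]$, and $\g=\uf\op\bR Z'$.
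\end{proof}

\begin{proof}[Proof of Theorem \ref{5d_theorem}]
We go through (M5). The nilpotent case is settled by Propositions \ref{51obst}(v) and \ref{51exist}(iv).

Let the nilradical be four-dimensional. By Propositions \ref{51obst}(i)--(iii) and \ref{51exist}, the sum $\g\op\bR$ is half-flat in exactly two situations. In the first, $\g$ is one of the non-unimodular algebras in (b)(ii). In the second, $\g$ is unimodular, and either $\g=A_{5,19}^{-1,2}$ or the nilradical is $\bR^4$ with symplectic $D$. By Lemma \ref{betti}, the second situation is (a)(ii).

For the nilradical $\bR^3$, Propositions \ref{51obst}(iv) and \ref{51exist}(iii) show that $\g\op\bR$ is half-flat exactly when $\g$ is unimodular. The algebras with nilradical $\bR^2$ or $\h_3$ all occur in Proposition \ref{51exist}(iv) and (v).
\end{proof}

Every unimodular five-dimensional Lie algebra is indecomposable or has a summand $\bR$, and in all these cases existence came from Proposition \ref{sufficient}. The hypothesis of that proposition is therefore necessary as well as sufficient.

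\section{Appendix}
Table \ref{table_names} defines the Lie algebras named in the text. Table \ref{table_tau} lists the closed two-forms used in Proposition \ref{51exist}(iv).

Table \ref{table_51} contains solutions of \eqref{reduced}. Its first two rows are the examples of \cite{FS1}, up to the sign of $\e^6$. The last row concerns
\[ \mathfrak p_\ve=(2\e^{14}+\e^{23},\ \e^{24}+\e^{35},\ \e^{34}+\ve\e^{25},\ 0,\ 0),\qquad\ve=\pm1. \]
We have $\mathfrak p_{-1}=A_{5,37}$, and the basis $(2\e^1,\e^2+\e^3,\e^3-\e^2,2\e^4,\e^4-\e^5)$ identifies $\mathfrak p_1$ with $A_{5,36}$.

Table \ref{table_42} contains solutions of \eqref{ansatz}. The family $\kf_{r,s,\ve}$ includes the one-parameter family $B^\beta$ which \cite{FS1} treats by a single example. In Tables \ref{table_51} and \ref{table_42}, the forms $\omega_3$, $\beta$, $\gamma$ and $B$ are written so that each summand is closed.

\renewcommand{\arraystretch}{1.4}

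\begin{table}[ht]
\caption{Names of Lie algebras}
\label{table_names}
\small
\begin{tabular}{ll@{\qquad}ll}
\toprule
$\solv_2$ & $(0,\e^{12})$ & $A_{5,3}$ & $(\e^{35},\e^{34},\e^{45},0,0)$\\
$\h_3$ & $(\e^{23},0,0)$ & $A_{5,4}$ & $(\e^{24}+\e^{35},0,0,0,0)$\\
$A_{4,1}$ & $(\e^{24},\e^{34},0,0)$ & $A_{5,5}$ & $(\e^{25}+\e^{34},\e^{35},0,0,0)$\\
$A_{4,5}^{-1/2,-1/2}$ & $(\e^{14},-\frac12\e^{24},-\frac12\e^{34},0)$ & $A_{5,6}$ & $(\e^{25}+\e^{34},\e^{35},\e^{45},0,0)$\\
$A_{4,8}$ & $(\e^{23},\e^{24},-\e^{34},0)$ & $A_{5,9}^{-1,-1}$ & $(\e^{15}+\e^{25},\e^{25},-\e^{35},-\e^{45},0)$\\
$A_{4,9}^{-1/2}$ & $(\frac12\e^{14}+\e^{23},\e^{24},-\frac12\e^{34},0)$ & $A_{5,19}^{r,s}$ & $(r\e^{15}+\e^{23},\e^{25},(r-1)\e^{35},s\e^{45},0)$\\
$A_{4,10}$ & $(\e^{23},\e^{34},-\e^{24},0)$ & $A_{5,30}^0$ & $(\e^{15}+\e^{24},\e^{34},-\e^{35},\e^{45},0)$\\
$A_{4,12}$ & $(\e^{13}+\e^{24},\e^{23}-\e^{14},0,0)$ & $A_{5,36}$ & $(\e^{14}+\e^{23},\e^{24}-\e^{25},\e^{35},0,0)$\\
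$A_{5,1}$ & $(\e^{35},\e^{45},0,0,0)$ & $A_{5,37}$ & $(2\e^{14}+\e^{23},\e^{24}+\e^{35},\e^{34}-\e^{25},0,0)$\\
$A_{5,2}$ & $(\e^{25},\e^{35},\e^{45},0,0)$ & $A_{5,40}$ & $(2\e^{12},-\e^{13},2\e^{23},\e^{24}+\e^{35},\e^{14}-\e^{25})$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Closed two-forms on unimodular five-dimensional Lie algebras}
\label{table_tau}
\small
\begin{tabular}{lll}
\toprule
$\g$ & $\tau$ & $\tau\w d\e^i$ for the non-zero $d\e^i$\\
\midrule
$A_{5,1}$ & $\e^{13}+\e^{24}$ & $-\e^{2345},\ \e^{1345}$\\
$A_{5,2}$, $A_{5,6}$ & $\e^{23}-\e^{14}$ & $\e^{1245},\ \e^{1345},\ \e^{2345}$\\
$A_{5,4}$ & $\e^{24}+\e^{35}$ & $-2\e^{2345}$\\
$A_{5,5}$ & $\e^{15}+\e^{24}$ & $\e^{1345},\ -\e^{2345}$\\
$A_{5,19}^{-1,2}$ & $\e^{12}+\e^{34}$ & $-\e^{1345},\ \e^{2345},\ -2\e^{1235},\ 2\e^{1245}$\\
$A_{5,40}$ & $\e^{13}+\e^{45}$ & $2\e^{1245},\ -\e^{1345},\ 2\e^{2345},\ -\e^{1234},\ \e^{1235}$\\
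\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Half-flat structures on non-unimodular sums $\g\op\bR$}
\label{table_51}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llllll}
\toprule
$\g$ & $f^1,\dots,f^5$ & $a$ & $\omega_3$ & $\beta$ & $\gamma$\\
\midrule
$A_{5,19}^{2,-3}$ & $\e^1,\e^2,\e^3,2\e^5,\e^4$ & $0$ & $d\e^1$ & $\e^{124}-2\e^{345}$ & $\e^{134}+2\e^{245}$\\
$A_{5,19}^{-1,3}$ & $\e^1,\e^3,2\e^5,\e^2,\e^4$ & $0$ & $\e^{12}+2\e^{35}$ & $\e^{134}+2\e^{245}$ & $d\e^{14}$\\
$A_{5,30}^0$ & $\e^1,\e^2,\e^4,\e^5,\e^1+\e^3$ & $0$ & $d\e^1$ & $\e^{123}+\e^{145}+\e^{345}$ & $d\e^{12}+\e^{235}$\\
$\mathfrak p_\ve$ & $\e^1,\e^2,\e^3,2\e^4,\e^5+\frac32\ve\e^1$ & $\frac32(1+\ve)\e^2$ & $d\e^1$ & $2\e^{345}-\ve\,d\e^{13}$ & $-d\e^{12}-2\e^{245}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Half-flat structures on $\g\op\solv_2$, all with $c=\e^1$}
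\label{table_42}
\small
\begin{tabular}{llll}
\toprule
$\g$ & $\kf_{r,s,\ve}$ & $A_{4,9}^{-1/2}$ & $\mathfrak a_\ve$\\
\midrule
$u$ & $\e^2$ & $\e^2+\e^3$ & $\e^2+(1+\ve)\e^4$\\
$v$ & $-\e^4$ & $-\e^3$ & $2\ve\e^2+(2+\ve)\e^4$\\
$w$ & $-\e^1-r\e^2-\e^3$ & $\e^1+\frac32\e^4$ & $\e^1+\e^3$\\
$\lambda$ & $0$ & $\frac23\e^1-\frac12\e^4$ & $(1-2\ve)\e^1-\e^3$\\
$t$ & $0$ & $0$ & $-4\ve$\\
\midrule
$\chi$ & $0$ & $\e^4$ & $2\e^3$\\
$d(w\w u)$ & $r\e^{124}+\e^{134}$ & $-\frac32\e^{124}$ & $(2+\ve)\e^{134}-2\e^{123}$\\
$B$ & $r\,d\e^1+d\e^2$ & $\frac32\e^{34}-2\e^{13}$ & $(2+\ve)\e^{34}-2\ve\,d\e^2$\\
\bottomrule
\end{tabular}
\end{table}

\clearpage

\end{document}
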